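\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}
\title{Uniqueness of pressureless flow with and without interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniqueness for the pressureless Euler equations on the line. Without interaction, we prove a uniqueness theorem for every locally finite initial mass and every locally integrable initial velocity. The data need no moment or energy bound, and any locally integrable function of time may replace $1/t$ in the entropy condition. We then prove uniqueness for a class of semiconvex interaction potentials which includes $|x|^p$ for $1\le p\le 2$. Finally, we show that semiconvexity alone does not suffice, even for three particles which never meet. The main tools are a convex potential in space and time and a Hardy inequality along the trajectories that have not been absorbed by a cluster.
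\end{abstract}

\section{Introduction}
Particles on a line which stick together on contact, and otherwise interact through an even potential $W$, are modeled by
\begin{equation}\label{PE}
\begin{cases}
\partial_t\rho+\partial_x(\rho v)=0\\
\partial_t(\rho v)+\partial_x(\rho v^2)=\rho F,\qquad F=-W'*\rho .
\end{cases}
\end{equation}
Here $\rho$ is the distribution of mass and $v$ is the velocity. The case $W=0$ is the sticky particle system, and $W(x)=|x|$ describes one-dimensional gravity. We always take $W$ to be $C^1$ away from the origin and semiconvex, so that $W(x)+cx^2/2$ is convex for some $c>0$. We set $W'(0)=0$.

\medskip
{\bf Initial value problem.} Let $0<T\le\infty$, let $\rho_0$ be a nonnegative Radon measure on $\R$, and let $v_0\in L^1_{\rm loc}(\rho_0)$.

\begin{defn}\label{def}
A vaguely continuous family $(\rho_t)_{0\le t<T}$ of nonnegative Radon measures starting at $\rho_0$ and a Borel function $v$ form a {\it weak solution pair} if $v^2$ is locally $d\rho_t\,dt$ integrable on $\R\times[0,T)$ and
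\begin{gather*}
\int_0^T\!\!\int(\partial_t\phi+v\partial_x\phi)\,d\rho_tdt+\int\phi(\cdot,0)\,d\rho_0=0,\\
\int_0^T\!\!\int(v\partial_t\phi+v^2\partial_x\phi+F\phi)\,d\rho_tdt+\int\phi(\cdot,0)v_0\,d\rho_0=0
\end{gather*}
for all $\phi\in C^1_c(\R\times[0,T))$. When $W\ne0$, we also require that each $\rho_t$ be a probability measure, that $v_0\in L^1(\rho_0)$, and that
\begin{equation}\label{action}
\int_0^\tau\Big(\int v^2d\rho_t+\iint|W'(x-y)|\,d\rho_t(x)d\rho_t(y)\Big)dt<\infty\qquad(\tau<T).
\end{equation}
\end{defn}

Two pairs are identified if they have the same $\rho_t$ for all $t$ and the same $v$ almost everywhere with respect to $d\rho_t\,dt$. For existence when $W=0$, see \cite{ERS,BG,HW,NS}. Hynd \cite{H} proved existence for every even, semiconvex $W\in C^1(\R)$ whose derivative grows at most linearly, provided $\rho_0$ has a finite second moment and $v_0$ is absolutely continuous.

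\medskip
{\bf Three conditions.} The first is an {\it entropy condition}. For each compact $K\subset\R$ there is $C_K\in L^1_{\rm loc}((0,T))$ such that
\begin{equation}\tag{E}\label{E}
(v(x,t)-v(y,t))(x-y)\le C_K(t)(x-y)^2\quad\text{for $\rho_t$ a.e.\ $x,y\in K$ and a.e.\ $t$.}
\end{equation}
The usual choice is $C_K(t)=1/t$. The second rules out an {\it initial explosion} at a point. For each $x_0\in\R$,
\begin{equation}\tag{I}\label{I}
\inf_{r>0,\ c\in\R}\ \essliminf_{t\to0^+}\int_{(x_0-r,x_0+r)}|v(x,t)-c|\,d\rho_t(x)=0.
\end{equation}
By Lemma \ref{energy}, \eqref{I} follows from the vague convergence $v^2\rho_t\to v_0^2\rho_0$ as $t\to0^+$. It also follows from
\begin{equation}\label{kinetic}
\essliminf_{t\to0^+}\int v^2d\rho_t\le\int v_0^2\,d\rho_0<\infty .
\end{equation}
The third prevents {\it momentum from entering at infinity}. If $H$ is one of the half-lines $(-\infty,0]$, $[0,\infty)$ and $\rho_0(H)<\infty$, then
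\begin{equation}\tag{N}\label{N}
\liminf_{R\to\infty}\frac1R\int_0^\tau\!\!\int_{H\cap[-R,R]}v^2\,d\rho_tdt=0\qquad(\tau<T).
\end{equation}
Nothing is required on a half-line of infinite mass. Condition \eqref{N} is automatic if $v$ is bounded or if \eqref{action} holds.

\medskip
{\bf Main results.} Our first theorem allows all data for which the weak formulation makes sense.

\medskip\noindent
{\bf Uniqueness Theorem I.} {\it Let $W=0$, let $\rho_0$ be a nonnegative Radon measure, and let $v_0\in L^1_{\rm loc}(\rho_0)$. At most one weak solution pair with these data satisfies \eqref{E}, \eqref{I} and \eqref{N}.}

\medskip
Examples in Section \ref{sect:non} show that none of the three conditions can be dropped. They also show that $L^1$ cannot be replaced by weak $L^1$ in \eqref{E}, and that a finite limit in \eqref{N} is not enough.

\medskip\noindent
{\bf Uniqueness Theorem II.} {\it Let $W$ be even and semiconvex, with $W'$ locally absolutely continuous on $(0,\infty)$. Suppose that on $(0,\infty)$ either

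(a) $W''$ is the sum of a nonincreasing function and a function of bounded variation, or

(b) $W''$ is bounded.

\noindent For each probability measure $\rho_0$ and each $v_0\in L^1(\rho_0)$, at most one weak solution pair with these data satisfies \eqref{E} and \eqref{I}.}

\medskip
Case (a) includes $|x|^p$ for $1\le p\le2$. For $p>2$, modifying $W$ at large distances and applying (b) gives uniqueness among solutions whose supports are bounded locally uniformly in time.

The solutions of \cite{H} satisfy \eqref{E} with $C_K(t)=\sqrt c\coth(\sqrt c\,t)$. They satisfy \eqref{kinetic} as well, because their velocity is a conditional expectation of $v_0+\int_0^tF\,ds$ along trajectories. So they are unique under (a) or (b). It is natural to expect uniqueness for all the potentials treated in \cite{H}, but this is false.

\medskip\noindent
{\bf Nonuniqueness Theorem.} {\it For each $\alpha<1$ there are an even, semiconvex $W\in C^{1,\alpha}(\R)\cap C^2(\R\setminus\{\pm1\})$ with $W'$ compactly supported, a time $T>0$, and data consisting of three point masses, for which \eqref{PE} has infinitely many weak solution pairs on $[0,T)$. All of them conserve energy and satisfy \eqref{I} and \eqref{E} with $C_K(t)=1/t$.}

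\medskip
{\bf Our contribution.} For $W=0$, Huang and Wang \cite{HW} proved uniqueness for Radon measures and bounded velocities. De la cruz, Mondal and Neves \cite{DMN} recently gave a new proof in that setting which applies on finite time intervals. Hynd and Kim \cite{HK} allow $v_0\in L^2(\rho_0)$, but need $\rho_0$ to be a probability measure with finite second moment. All three papers use $C_K(t)=1/t$ and an initial energy condition. Theorem I contains each of these uniqueness statements. The formula we obtain for the solution is the convex envelope formula known from \cite{ERS,BG,NS}.

Hynd and Kim suggest interaction potentials as a next step, and \cite{X} notes how little is known about uniqueness there. For Poisson forces, see \cite{CG,T}. For Lipschitz forces, Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} proved uniqueness within their class of Lagrangian solutions. Our proof of case (b) is a contraction argument like theirs, and what is new in that case is its application to Eulerian weak solutions. Case (a), where the force need not be Lipschitz, uses a different argument. We do not know whether convexity of $W$ alone implies uniqueness, or whether the perturbation in (a) may be merely bounded.

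Several ideas are borrowed. The stickiness estimate, and the device of dividing the difference of two solutions by $t$ or $\sinh\lambda t$, are adapted from \cite{H,HK}. The convex potential is the classical Airy function of a positive divergence-free tensor; see \cite{S}. The passage from an instability in logarithmic time to nonuniqueness follows the strategy of \cite{JS,ABC}.

Section \ref{sect:pre} introduces the potential and the mass coordinate. Section \ref{sect:lag} shows that the pressure in this coordinate is nonnegative and vanishes outside of clusters. The two uniqueness theorems are proved in Section \ref{sect:uni}, and the counterexamples are in Section \ref{sect:non}.

\section{Preliminaries}\label{sect:pre}
Fix a weak solution pair. For $g\in C^1_c(\R)$, the weak formulation gives
\begin{equation}\label{slices}
\begin{aligned}
\int g\,d\rho_t&=\int g\,d\rho_0+\int_0^t\!\!\int g'v\,d\rho_sds,\\
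\int gv\,d\rho_t&=\int gv_0\,d\rho_0+\int_0^t\!\!\int(g'v^2+gF)\,d\rho_sds.
\end{aligned}
\end{equation}
The first identity holds for all $t$, and the second holds outside a null set of times which is independent of $g$. We discard null sets of times whenever the velocity appears, and we put $v(\cdot,0)=v_0$.

\subsection{Initial energy}
\begin{lem}\label{energy}
If \eqref{kinetic} holds, or if $v^2\rho_t$ converges vaguely to $v_0^2\rho_0$ as $t\to0^+$, then \eqref{I} holds.
\end{lem}
\begin{proof}
Let $g\in C_c^1(\R)$ with $0\le g\le1$. We have $v^2\ge2\phi v-\phi^2$ for each $\phi\in C^1_c(\R)$. Using \eqref{slices} and optimizing in $\phi$, we find $\essliminf\int(1-g)v^2d\rho_t\ge\int(1-g)v_0^2d\rho_0$. Either hypothesis therefore gives $\essliminf\int gv^2d\rho_t\le\int gv_0^2d\rho_0<\infty$. Expanding the square yields
$$\essliminf_{t\to0^+}\int g(v-c)^2d\rho_t\le\int g(v_0-c)^2d\rho_0 .$$
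Take $c=v_0(x_0)$ and $g=1$ near $x_0$. The right side tends to zero as the support of $g$ shrinks to $x_0$. The Cauchy--Schwarz inequality now gives \eqref{I}.
\end{proof}

\subsection{A convex potential}
Put
$$G(x,t)=\int_{(-\infty,x]}F\,d\rho_t,\qquad\beta(t)=\int|F|\,d\rho_t .$$
Then $|G|\le\beta\in L^1_{\rm loc}([0,T))$. Choose right-continuous primitives $M_0$ of $\rho_0$ and $Q_0$ of $v_0\rho_0$, and a primitive $\Phi_0$ of $M_0$. When $W\neq0$, we take $M_0(-\infty)=Q_0(-\infty)=0$.

\begin{lem}\label{potential}
There are right-continuous primitives $M(\cdot,t)$ of $\rho_t$ and $Q(\cdot,t)$ of $v\rho_t$, and primitives $\Phi(\cdot,t)$ of $M(\cdot,t)$, such that for $\psi\in C_c^\infty(\R)$
\begin{align}
\int\Phi(x,t)\psi\,dx&=\int\Phi_0\psi\,dx-\int_0^t\!\!\int Q\psi\,dxds,\label{Phi}\\
\int Q(x,t)\psi\,dx&=\int Q_0\psi\,dx+\int_0^t\Big(\int G\psi\,dx-\int\psi v^2d\rho_s\Big)ds.\label{Q}
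\end{align}
The function $\Phi$ is continuous on $\R\times[0,T)$, and the interval $J=(M(-\infty,t),M(\infty,t))$ does not depend on $t$. When $W\ne0$, we have $J=(0,1)$, $Q(-\infty,t)=0$ and $Q(\infty,t)=\int v_0\,d\rho_0$.
\end{lem}
\begin{proof}
Fix $\chi\in C_c^\infty(\R)$ with integral one. Determine the three constants of integration by imposing \eqref{Q}, \eqref{Phi} and
$$\int M(x,t)\psi\,dx=\int M_0\psi\,dx-\int_0^t\!\!\int\psi v\,d\rho_sds$$
for $\psi=\chi$. Every test function is a multiple of $\chi$ plus some $g'$ with $g\in C_c^\infty(\R)$. For $\psi=g'$, all three identities follow from \eqref{slices} by integration by parts.

Since $\Phi$ is convex in $x$ and weakly continuous in $t$, it is continuous. For each constant $c$,
\begin{equation}\label{hess}
(\partial_t+c\partial_x)^2\Phi=(v-c)^2\rho-G
\end{equation}
in the sense of distributions. Thus $\Phi+\int_0^t(t-s)\beta(s)\,ds$ is jointly convex. The asymptotic slope of a closed convex function in a given direction is independent of the base point \cite[Theorem 8.5]{R}, so $J$ is independent of $t$.

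When $W\neq0$, we have $G(\pm\infty,t)=0$ because $W'$ is odd. Translating $\psi$ to $\pm\infty$ in \eqref{Q} and using \eqref{action} gives the values of $Q(\pm\infty,t)$.
\end{proof}

\subsection{Mass coordinate}
If $\rho_0=0$, then $J$ is empty and $\rho_t=0$. Otherwise, define for $m\in J$
$$U(m,t)=\max_x\{mx-\Phi(x,t)\},\qquad X(m,t)=\inf\{x:M(x,t)>m\}.$$
For given $m\in J$ and $\tau<T$, compactness provides $R$ with $\Phi(R+1,t)-\Phi(R,t)>m$ for all $t\le\tau$, and there is a similar bound on the left. Hence $X$ is locally bounded and $U$ is continuous on $J\times[0,T)$.

The function $U(\cdot,t)$ is convex with right derivative $X(\cdot,t)$. The map $X(\cdot,t)$ pushes Lebesgue measure on $J$ forward to $\rho_t$. Conversely, $M(\cdot,t)$ pushes Lebesgue measure on $\{x:M(x,t)\in J\}$ forward to the measure $\partial_mX(\cdot,t)$.

For any $x$ with $M(x-,t)\le m\le M(x,t)$, set
\begin{align*}
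q(m,t)&=Q(x,t)-v(x,t)(M(x,t)-m),\\
f(m,t)&=G(x,t)-F(x,t)(M(x,t)-m).
\end{align*}
These values do not depend on the choice of $x$. The functions $q$ and $f$ are primitives in $m$ of $v(X,t)$ and $F(X,t)$, respectively. Moreover $q(M,t)=Q$, $f(M,t)=G$ and $|f|\le\beta$. With $U_0=U(\cdot,0)$ and $A=q(\cdot,0)$, define the continuous function
\begin{equation}\label{Pi}
\Pi(m,t)=U_0(m)+tA(m)+\int_0^t(t-s)f(m,s)\,ds-U(m,t).
\end{equation}
One may regard $\partial_t^2\Pi$ as the pressure which keeps the particles in order.

\section{Lagrangian coordinate}\label{sect:lag}
The first lemma holds for every weak solution pair.

\begin{lem}\label{convex}
For each $m\in J$, we have $U(m,t)=U_0(m)+\int_0^tq(m,s)\,ds$, and $\Pi(m,\cdot)$ is nonnegative and convex.
\end{lem}
\begin{proof}
Let a subscript $\ve$ denote convolution in $x$ with a nonnegative, compactly supported mollifier. Define $\xi=\xi^\ve(t)$ by $M_\ve(\xi,t)+\ve\xi=m$, and put
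$$U^\ve(t)=m\xi-\Phi_\ve(\xi,t)-\ve\xi^2/2 .$$
By \eqref{Phi} and \eqref{Q}, $Q_\ve$ and its $x$ derivatives are absolutely continuous in $t$, and $\xi$ is $C^1$ with $\dot\xi=(\rho v)_\ve/(\rho_\ve+\ve)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Ueps}
\dot U^\ve=Q_\ve(\xi,t),\qquad
\ddot U^\ve=G_\ve-(\rho v^2)_\ve+\frac{(\rho v)_\ve^2}{\rho_\ve+\ve}\le G_\ve(\xi,t).
\end{equation}

As $\ve\to0$, the points $\xi^\ve(t)$ are bounded locally uniformly in $t$. Any limit point $x$ satisfies $M(x-,t)\le m\le M(x,t)$, so $U^\ve(t)\to U(m,t)$. With $c=v(x,t)$, the function $(Q-cM)(\cdot,t)$ is continuous at $x$. Since $M_\ve(\xi^\ve,t)\to m$, it follows that $Q_\ve(\xi^\ve,t)\to q(m,t)$ for $t=0$ and for almost every $t$. In the same way, $G_\ve(\xi^\ve,t)\to f(m,t)$.

Both $\beta$ and $\sup_{|x|\le R}|Q(x,t)|$ are locally integrable in $t$. We may therefore integrate \eqref{Ueps} and pass to the limit.
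\end{proof}

We call $m\in J$ {\it free at time $t$} if it lies in the support of $\partial_mX(\cdot,t)$. The labels which are not free form open intervals, each of which is a single cluster.

\begin{lem}\label{free}
Assume \eqref{E}. If $m_0$ is free at time $t_0>0$, then it is free at all times in $(0,t_0]$, and $\Pi(m_0,\cdot)$ is linear on $[0,t_0]$.
\end{lem}
\begin{proof}
1. Fix $0<t_1<t_2<t_0$ and an open interval $J'\ni m_0$ with compact closure in $J$. Differentiating the identity of Lemma \ref{convex} in $m$ shows that, for each $t$,
\begin{equation}\label{flow}
X(m,t)=X(m,0)+\int_0^tv(X(m,s),s)\,ds\quad\text{for a.e.\ }m .
\end{equation}
Apply \eqref{E} and Gronwall's inequality to almost every pair of the paths on the right. This gives a constant $\Lambda$ such that
$$X(n,t_0)-X(m,t_0)\le\Lambda\,(X(n,s)-X(m,s))\qquad(t_1\le s\le t_0)$$
for almost every $m<n$ in $J'$. By right continuity it holds for all of them. That is,
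\begin{equation}\label{sticky}
\partial_mX(\cdot,t_0)\le\Lambda\,\partial_mX(\cdot,s)\quad\text{on }J'.
\end{equation}
In particular, $m_0$ is free at time $s$.

2. Let $\Delta_h$ be the centered second difference quotient in time with step $h$. By Lemma \ref{convex}, $\Delta_h\Pi\ge0$. The set $S=\{(x,s):t_1\le s\le t_2,\ M(x,s)\in J'\}$ is bounded, and
$$I_h:=\int_{t_1}^{t_2}\!\!\int_{J'}\Delta_h\Pi(m,s)\,\partial_mX(dm,s)\,ds=\iint_S(\Delta_h\Pi)(M(x,s),s)\,dxds .$$
We claim that $I_h\to0$ as $h\to0$.

Let $(x,s)\in S$, $m=M(x,s)$ and $c\in\R$. Then
$$U(m,s)=mx-\Phi(x,s),\qquad U(m,s\pm h)\ge m(x\pm ch)-\Phi(x\pm ch,s\pm h).$$
Consequently,
$$\Delta_h\Pi(m,s)\le\frac{\Phi(x+ch,s+h)+\Phi(x-ch,s-h)-2\Phi(x,s)}{h^2}+f^h(m,s),$$
where $f^h$ is the convolution of $f$ in time with $h^{-2}(h-|r|)^+$. By \eqref{hess}, the fraction equals $((v-c)^2\rho-G)*\sigma_h$ almost everywhere. Here $\sigma_h$ is the image of $h^{-2}(h-|r|)^+dr$ under $r\mapsto(cr,r)$.

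Since $f$ is integrable in time with values in $C(\overline{J'})$, we have $f^h(M,s)\to f(M,s)=G$ in $L^1(S)$. Also $G*\sigma_h\to G$ in $L^1(S)$. Take finitely many smooth functions $\chi_j\ge0$, compactly supported in $\R\times(0,T)$, whose sum is one on $S$. Using a constant $c_j$ on the support of $\chi_j$, we obtain
$$\limsup_{h\to0}I_h\le\sum_j\iint\chi_j\,(v-c_j)^2\,d\rho_sds .$$
The right side can be made arbitrarily small. Indeed, we may approximate $v$ in $L^2(d\rho_sds)$ near $S$ by a continuous function and then take a fine partition of unity. This proves the claim.

3. By \eqref{sticky} and Fatou's lemma, $\liminf_{h\to0}\int_{t_1}^{t_2}\Delta_h\Pi(m,s)\,ds=0$ for $\partial_mX(\cdot,t_0)$ almost every $m\in J'$. For such $m$, the convex function $\Pi(m,\cdot)$ is affine on $[t_1,t_2]$. These labels approach $m_0$, so $\Pi(m_0,\cdot)$ is affine there by continuity. It remains to let $t_1\to0$ and $t_2\to t_0$ and to recall that $\Pi(m_0,0)=0$.
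\end{proof}

\begin{lem}\label{initial}
Assume \eqref{I}. Then $\Pi(m,t)=o(t)$ as $t\to0^+$ for each $m\in J$.
\end{lem}
\begin{proof}
Suppose first that $X(\cdot,0)$ jumps at $m$. Then $M_0=m$ and $Q_0=A(m)$ on an open interval. Choose a test function $\psi\ge0$ supported there with integral one. By \eqref{Phi} and \eqref{Q},
$$U(m,t)\ge\int(mx-\Phi(x,t))\psi\,dx=U_0(m)+tA(m)+o(t).$$
As $\Pi\ge0$, the assertion follows.

Otherwise, convexity of $U$ in $m$ gives $X(m,t)\to x_0:=X(m,0)$ as $t\to0^+$. By Lemma \ref{convex}, $q(m,t)$ has the essential limit $A(m)-\partial_t\Pi(m,0+)$. Given $\ve>0$, condition \eqref{I} provides an open interval $B\ni x_0$, a constant $c$, and times $t_j\to0$ outside any prescribed null set, such that $(Q-cM)(\cdot,t_j)$ has variation at most $\ve$ on $B$. These functions converge in distributions to $Q_0-cM_0$, which thus obeys the same bound.

Now $q(m,t)-cm$ is a convex combination of the one-sided limits of $(Q-cM)(\cdot,t)$ at $X(m,t)$. So for a test function $\psi\ge0$ supported in $B$ with integral one,
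$$\Big|q(m,t)-cm-\int(Q-cM)(x,t)\psi\,dx\Big|\le\ve$$
at $t=0$ and at $t=t_j$ for large $j$. Letting $j\to\infty$ gives $\partial_t\Pi(m,0+)\le2\ve$.
\end{proof}

Together, the three lemmas give the following.

\begin{prop}\label{structure}
Assume \eqref{E} and \eqref{I}. For every $m\in J$, the function $\Pi(m,\cdot)$ is nonnegative, convex, and $o(t)$ at zero. If $m$ is free at time $t>0$, then it is free on $(0,t]$ and $\Pi(m,\cdot)=0$ on $[0,t]$.
\end{prop}

\section{Uniqueness}\label{sect:uni}
The function $U$ determines $X$ and hence $\rho$. It also determines $q=\partial_tU$ and hence $v$. So it suffices to show that the data determine $U$.

\subsection{No interaction}
\begin{proof}[Proof of Uniqueness Theorem I]
Fix $t>0$ and let $Z=U_0+tA$. We will show that $U(\cdot,t)$ equals the largest convex minorant $Z^{**}$ of $Z$ on $J$.

Since $U=Z-\Pi$ is a convex minorant, $0\le Z^{**}-U\le\Pi$. Thus $Z^{**}=U$ at the free labels. Let $(m_1,m_2)$ be a component of the remaining set. On it, $X(\cdot,t)$ equals a constant $\xi$, so its length is finite and $Z^{**}-U$ is convex. It is then enough to show that $\Pi(\cdot,t)$ has lower limit zero at both ends. An end which lies in $J$ is free, so there is nothing to prove for it. By symmetry, we need only consider $m_1=\inf J$.

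In this case $\rho_0((-\infty,0])<\infty$. After subtracting $m_1x$ from $\Phi$, we may assume $m_1=0$. Then $\Phi(y,t)=-U(0+,t)$ for $y\le\xi$. By \eqref{Phi} and \eqref{Q}, the function
$$d(y)=\Phi(y,t)-\Phi_0(y)+tQ_0(y)$$
is the density of the nonnegative measure $\int_0^t(t-s)v^2\rho_s\,ds$. So \eqref{N} provides $y_j\to-\infty$ with $d(y_j)\to0$. The numbers $n_j=M_0(y_j)\ge0$ tend to zero, and for large $j$
$$Z(n_j)=n_jy_j-\Phi_0(y_j)+tQ_0(y_j)\le d(y_j)+U(0+,t).$$
If $n_j=0$, then the support of $\rho_0$ is bounded below and this holds with $Z(0+)$ on the left. In either case $\liminf_{m\to0^+}\Pi(m,t)=0$.
\end{proof}

\subsection{A Hardy inequality}
Now let $W\ne0$, so that $J=(0,1)$. Because $W'$ is odd,
\begin{equation}\label{force}
f(m,t)=\int_0^m\!\!\int_m^1W'\big(X(n',t)-X(n,t)\big)\,dn'dn .
\end{equation}
Semiconvexity and evenness imply $0\le\kappa:=W'(0+)<\infty$. In case (a) we can write
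$$W'(r)=w(r)-\ell(r)\quad(r>0),\qquad w(r)=\kappa+\int_0^rk,\qquad\ell(r)=\int_0^rl .$$
Here $k$ and $l$ are nonnegative, nonincreasing and right-continuous on $[0,\infty)$, $l$ is bounded by a constant $L$, and $k(0)$ may be infinite.

The derivative of the force may be unbounded. The next lemma says that it cannot be too large along a free trajectory, as neighboring particles would otherwise have collapsed onto that trajectory.

\begin{lem}\label{hardy}
Assume (a). Let $Y$ be the Lagrangian coordinate of a weak solution pair satisfying \eqref{E} and \eqref{I}, and let $m_0$ be free at time $t_0>0$. Put $a=a_-+a_+$, where
$$a_-(s)=\int_0^{m_0}k\big(Y(m_0,s)-Y(n,s)\big)dn,\qquad a_+(s)=\int_{m_0}^1k\big(Y(n,s)-Y(m_0-,s)\big)dn .$$
Then
$$\int_0^{t_0}a\phi^2\,ds\le\int_0^{t_0}(\dot\phi^2+L\phi^2)\,ds$$
for each Lipschitz $\phi\ge0$ with $\phi(0)=\phi(t_0)=0$.
\end{lem}
\begin{proof}
Take $0<n_1<m_0<n_2<1$. Let $y(s)$ be the mean of $Y(\cdot,s)$ over $(m_0,n_2)$ minus its mean over $(n_1,m_0)$. In terms of the function $U$ of this solution,
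$$y=\frac{U(n_2,\cdot)-U(m_0,\cdot)}{n_2-m_0}-\frac{U(m_0,\cdot)-U(n_1,\cdot)}{m_0-n_1}.$$
So $y$ is locally Lipschitz. It is positive on $(0,t_0]$ because $m_0$ is free. By Proposition \ref{structure}, $\partial_t^2U\le f$ at $n_1$ and $n_2$, with equality at $m_0$. Thus, as a distribution, $\ddot y$ is at most the mean over $\mu\in(n_1,m_0)$ and $\mu'\in(m_0,n_2)$ of
$$F(Y(\mu'))-F(Y(\mu))=-\int_0^1\big[W'(Y(\mu')-Y(n))-W'(Y(\mu)-Y(n))\big]dn .$$

Extend $w$ and $\ell$ to odd functions vanishing at $0$. The first is nondecreasing and the second is $L$-Lipschitz. For $n<n_1$, the increment of $w$ in the bracket is at least $k(Y(n_2)-Y(n))(Y(\mu')-Y(\mu))$. For $n>n_2$, it is at least $k(Y(n)-Y(n_1))(Y(\mu')-Y(\mu))$. Hence
$$\ddot y\le(L-\tilde a)y,\qquad\tilde a=\int_0^{n_1}k(Y(n_2)-Y(n))\,dn+\int_{n_2}^1k(Y(n)-Y(n_1))\,dn .$$
Note that $\tilde a\le k(y)$ is locally bounded on $(0,t_0]$. If $\phi$ has compact support in $(0,t_0)$, testing with $\phi^2/y$ gives
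$$\int(\tilde a-L)\phi^2\le\int\Big(2\phi\dot\phi\,\frac{\dot y}{y}-\phi^2\frac{\dot y^2}{y^2}\Big)\le\int\dot\phi^2 .$$
As $n_1\uparrow m_0$ and $n_2\downarrow m_0$, we have $\tilde a\uparrow a$, which proves the assertion for such $\phi$. In general, apply it to $(\phi-\ve)^+$ and let $\ve\to0$.
\end{proof}

\subsection{Interaction}
\begin{proof}[Proof of Uniqueness Theorem II]
1. Consider two solutions. Write $X,U,f,\Pi$ for the first and $Y,\bar U,\bar f,\bar\Pi$ for the second, and set $D=U-\bar U$. By Lemmas \ref{potential} and \ref{convex}, the functions $D$, $\Pi$ and $\bar\Pi$ extend continuously to $[0,1]\times[0,T)$ and vanish at $m=0,1$. By \eqref{action} and \eqref{flow}, $D':=\partial_mD=X-Y$ is bounded in $L^2(0,1)$, locally uniformly in time. Moreover,
\begin{equation}\label{D}
D(m,t)=\int_0^t(t-s)(f-\bar f)(m,s)\,ds-\Pi(m,t)+\bar\Pi(m,t).
\end{equation}
The quotients $\Pi/t$ and $\bar\Pi/t$ decrease to zero as $t\downarrow0$. Dini's theorem then shows that $D/t\to0$ uniformly in $m$.

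2. Assume (a), and suppose that $D$ does not vanish identically on $[0,1]\times[0,\tau]$ for some $\tau<T$. Let $\lambda=\sqrt{4L+1}$. By step 1, $|D|/\sinh\lambda t$ attains a positive maximum $\omega$ on $[0,1]\times(0,\tau]$. Put $\theta(t)=\omega\sinh\lambda t$. After exchanging the solutions if necessary, there is $t_0\in(0,\tau]$ with
$$|D|\le\theta\ \text{ on }[0,1]\times[0,\tau],\qquad\max D(\cdot,t_0)=\theta(t_0).$$
Let $m_0\in(0,1)$ be the smallest maximizer of $D(\cdot,t_0)$. Then $m_0$ is free for $Y$ at time $t_0$. Otherwise $D(\cdot,t_0)$ would be convex near $m_0$, and therefore constant near $m_0$.

Define $z=\theta-D(m_0,\cdot)$ on $[0,t_0]$. This function is Lipschitz by \eqref{D} and Proposition \ref{structure}. It satisfies $0\le z\le2\theta$ and $z(0)=z(t_0)=0$. Since $\bar\Pi(m_0,\cdot)=0$ and $\Pi(m_0,\cdot)$ is convex,
\begin{equation}\label{z}
\ddot z\ge\lambda^2\theta-(f-\bar f)(m_0,\cdot)\quad\text{in distributions on }(0,t_0).
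\end{equation}

3. Let $a$ be as in Lemma \ref{hardy}, which implies that $a$ is finite almost everywhere. We claim that
\begin{equation}\label{claim}
(f-\bar f)(m_0,\cdot)\le az+2L\theta\quad\text{a.e.\ on }(0,t_0).
\end{equation}
Fix a time at which $a$ is finite. For $n<m_0<n'$, write $\delta X=X(n')-X(n)$ and $\delta Y=Y(n')-Y(n)$. Then $\delta X\ge0$, and $\delta Y>0$ because $m_0$ is free. The concavity of $w$ and $\ell$, together with $W'(0)\le w(0)-\ell(0)$, gives
$$W'(\delta X)-W'(\delta Y)\le\big(k(\delta Y)-l(\delta X)\big)\big(D'(n')-D'(n)\big).$$
We integrate this as in \eqref{force}. The term containing $k$ becomes
$$\int_{m_0}^1g_-D'\,dn'-\int_0^{m_0}g_+D'\,dn,$$
where
$$g_-(n')=\int_0^{m_0}k(\delta Y)\,dn,\qquad g_+(n)=\int_{m_0}^1k(\delta Y)\,dn' .$$
Here $g_-$ is nonincreasing, $g_+$ is nondecreasing, and $0\le g_\pm\le a_\pm$. Each superlevel set of $g_\pm$ is thus an interval with one end at $m_0$, or is empty. The layer cake formula bounds the term by
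$$(a_-+a_+)\big(\max D-D(m_0)\big)\le az .$$
The same reasoning with $l,X,-D$ in place of $k,Y,D$ bounds the other term by $L(D(m_0)-\min D)\le2L\theta$. This proves \eqref{claim}.

4. Test \eqref{z} with $(z-\ve)^+$, use \eqref{claim}, and let $\ve\to0$. Lemma \ref{hardy} then gives
$$(\lambda^2-2L)\int_0^{t_0}\theta z\le\int_0^{t_0}(az^2-\dot z^2)\le L\int_0^{t_0}z^2\le2L\int_0^{t_0}\theta z .$$
As $\lambda^2>4L$, we conclude that $z\equiv0$. But step 1 shows that $z(t)/t\to\omega\lambda>0$ as $t\to0^+$. This contradiction proves case (a).

5. Assume (b), and write $W'=\kappa\operatorname{sgn}+\ell$ with $\ell$ odd and $L$-Lipschitz. In \eqref{force}, replace the contribution of $\kappa\operatorname{sgn}$ by $\kappa m(1-m)$. This can only increase $f$, and it leaves $f$ unchanged at free labels. Let $P$ and $\bar P$ be the functions which then replace $\Pi$ and $\bar\Pi$ in \eqref{Pi}. By Proposition \ref{structure}, they are nonnegative and vanish at the free labels of $X$ and of $Y$, respectively.

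Fix $t$ and put $\pi=(P-\bar P)(\cdot,t)$. Differentiating the analogue of \eqref{D} in $m$ gives
$$D'(\cdot,t)=\int_0^t(t-s)g(\cdot,s)\,ds-\pi',$$
where
$$g(m,s)=\int_0^1\big[\ell(X(n,s)-X(m,s))-\ell(Y(n,s)-Y(m,s))\big]dn .$$
In the norm of $L^2(0,1)$ we have $\|g\|\le2L\|D'\|$. In particular, $\pi\in H^1_0(0,1)$. Since $|\pi(m)|\le\sqrt m\,\|\pi'\|$ and $D'\in L^2$, the product $\pi D'$ tends to zero along some sequence $m\to0$. The same is true as $m\to1$. Integration by parts now yields
$$\int_0^1\pi'D'\,dm=\int_{(0,1)}P\,\partial_mY(dm)+\int_{(0,1)}\bar P\,\partial_mX(dm)\ge0 .$$
It follows that $\|D'(\cdot,t)\|\le2L\int_0^t(t-s)\|D'(\cdot,s)\|\,ds$. By Gronwall's inequality, $D=0$.
\end{proof}

\section{Nonuniqueness}\label{sect:non}
\subsection{The three conditions}
Let $W=0$. Each of the following weak solution pairs satisfies two of the three conditions, and differs from a solution with the same data which satisfies all three.

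\medskip
(i) Two equal masses travel along $x=\pm(1-t)$ and pass through each other. The inequality in \eqref{E} holds with $C_K(t)=1/|1-t|$, which belongs to weak $L^1$.

\medskip
(ii) Let $\rho_0=dx$ and $v_0=0$. Besides the state of rest, there is a solution with $\Phi=\max\{x^2/2,t\}$. It consists of the undisturbed gas in $|x|>\sqrt{2t}$ and two point masses of size $\sqrt{2t}$ located at $\pm\sqrt{2t}$. Each point mass equals the mass it has swept up, and their momenta are constantly $\pm1$, so the equations hold. The momentum tends to zero in distributions as $t\to0^+$. Condition \eqref{E} holds with $1/t$, but \eqref{I} fails at the origin. So an initial condition is needed even when $\rho_0$ has no atoms.

\medskip
(iii) Let $\rho_0=e^xdx$ and $v_0=0$. There is a solution with $\Phi=\max\{e^x,t\}$. A point mass of size $t$ and momentum $1$ is located at $\log t$, and the gas to its right is undisturbed. The velocity is nonincreasing on the support and \eqref{I} holds. However, the limit in \eqref{N} equals $1$.

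\subsection{Three particles}
\begin{proof}[Proof of the Nonuniqueness Theorem]
After increasing $\alpha$, we may assume that $\alpha=1-2/N$ with $N>3$.

1. We begin with an unstable linear equation. The function
$$p(\sigma)=1+\tfrac12\sin2\sigma-\tfrac1{16}\cos^4\sigma$$
is positive and $\pi$-periodic. A direct computation shows that $y(\sigma)=\exp(\frac\sigma8+\frac{\sin2\sigma}{16})\cos\sigma$ solves $y''+py=0$. The Floquet multipliers of this equation are therefore $-e^{\pm\pi/8}$. Set
$$\lambda=8(N+2),\qquad\gamma=N+\tfrac52,\qquad B(t)=\tfrac14+\lambda^2p(\lambda\log t).$$
Then $\eta_*(t)=t^{1/2}y(\lambda\log t)$ solves
\begin{equation}\label{hill}
\ddot\eta+t^{-2}B\eta=0 .
\end{equation}
As $t\to0^+$, the function $\eta_*$ is $O(t^\gamma)$ but not $o(t^\gamma)$. Let $\Gamma(\cdot,s)$ be the solution of \eqref{hill} with value $0$ and derivative $1$ at $s$. Floquet's theorem gives
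\begin{equation}\label{green}
|\Gamma(t,s)|+t|\partial_t\Gamma(t,s)|\le Cs(t/s)^\gamma\qquad(0<s\le t).
\end{equation}

2. Next we build $W$ and one solution. Put $u=t^N(\alpha/B)^{N/2}$. Then $u$ is comparable to $t^N$ and $\alpha u^{\alpha-1}=t^{-2}B$. The function $g=\ddot u+u^\alpha$ is $t^{N-2}$ times a smooth periodic function of $\log t$. So $g\in C^1([0,\infty))$ and $g(0)=\dot g(0)=0$. Define $b$ by
$$\ddot b=\tfrac12u^\alpha-2g,\qquad b(0)=2,\qquad\dot b(0)=1 .$$
For small $t_1>0$, we have $\dot b>0$ and $b\le9/4$ on $[0,t_1]$. We can therefore choose an odd function $h$, of class $C^1$ away from $\pm1$, such that
\begin{gather*}
h(1+r)=\tfrac12(r^+)^\alpha\quad(|r|\le\tfrac14),\qquad h(b(t))=g(t)\quad(0\le t\le t_1),\\
h=0\quad\text{on }[\tfrac74,2]\cup[\tfrac52,\infty).
\end{gather*}
Let $W'=3h$. Since $h'$ is bounded below, $W$ has all the stated properties.

Three particles $x_1<x_2<x_3$ of mass $1/3$ obey $\ddot x_i=\sum_jh(x_j-x_i)$. We keep their center of mass at the origin. As long as $x_3-x_1\ge5/2$, the gaps $r_i=x_{i+1}-x_i$ satisfy
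\begin{equation}\label{gaps}
\ddot r_1=-2h(r_1)+h(r_2),\qquad\ddot r_2=h(r_1)-2h(r_2).
\end{equation}
By construction, $(r_1,r_2)=(1+u,b)$ solves \eqref{gaps} for small $t$.

3. We seek further solutions of the form $(1+u+\eta,\ b+\zeta-\eta/2)$. For these, \eqref{gaps} becomes
$$\ddot\eta+t^{-2}B\eta=H-R,\qquad\ddot\zeta=-\tfrac32H,$$
where
$$H=h(b+\zeta-\eta/2)-h(b),\qquad R=(u+\eta)^\alpha-u^\alpha-\alpha u^{\alpha-1}\eta .$$
If $|\eta|+|\zeta|\le t^\gamma$ and $t$ is small, then $|\eta|\le u/2$ and $|\partial_\eta R|\le Ct^{\gamma-N-2}\le C$. So on this set $H$ and $R$ are Lipschitz in $(\eta,\zeta)$, uniformly in $t$. Both vanish at $(0,0)$.

Consider the map
$$(\eta,\zeta)\mapsto\Big(\ve\eta_*+\int_0^t\Gamma(t,s)(H-R)\,ds,\ -\frac32\int_0^t(t-s)H\,ds\Big)$$
on the unit ball of continuous functions with the norm $\sup_{0<t\le T}t^{-\gamma}(|\eta|+|\zeta|)$. By \eqref{green}, its Lipschitz constant is $O(T^2)$. For small $T$ and all small $|\ve|$, it is a contraction of the ball into itself. Its fixed point satisfies
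$$\eta=\ve\eta_*+O(t^{\gamma+2}),\qquad|\dot\eta|+|\dot\zeta|=O(t^{\gamma-1}).$$
Different values of $\ve$ thus give different classical solutions with the same initial positions and velocities.

4. For each of them, $\rho_t=\frac13\sum_i\delta_{x_i(t)}$ and $v(x_i(t),t)=\dot x_i(t)$ form a weak solution pair which conserves energy. The velocities are continuous in time, so \eqref{I} holds. The velocities are also bounded and the gaps are at least $1$, uniformly in $\ve$. After decreasing $T$, condition \eqref{E} therefore holds with $C_K(t)=1/t$.
\end{proof}

\end{document}
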